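\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\preuve}[1]{\medskip\noindent{\bf #1:}\\}
\newcommand{\epreuve}{\hspace{\fill}$\bigtriangleup$\medskip}

\begin{document}

\title{{\bf Central limit theorem for return times\\ and universally sampled sums}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a central limit counterpart of Bourgain's return times theorem. Almost every
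realization of a centered square integrable K-process, used as a sequence of weights,
gives a Gaussian limit simultaneously for all ergodic sequences with a bounded spectral
density and a uniformly integrable periodogram. These sequences need not be mixing and
may have zero entropy. Neither assumption on them can be removed. Without the second
one, no triangular array of weights is universal, even for triplewise independent signs.
We apply the theorem to sums sampled by a random walk with nonzero mean, and to
parametric estimation.
\end{abstract}

\section{Introduction}
Let $\xi_k=f\circ T^k$, $k\in\bbZ$, be a stationary ergodic sequence of centered square
integrable variables, and let $(a_k)_{k\geq0}$ be real weights. This paper deals with the
limit law of
\begin{equation}\label{sums}
\Sigma_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}a_k\,\xi_k\,.
\end{equation}
Two kinds of central limit theorems are known for such sums. In the first, the weights
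are nearly arbitrary and the dependence of $(\xi_k)$ is controlled quantitatively, as in
Hannan (1973), Peligrad \& Utev (1997) and Guillotin-Plantard \& Prieur (2007). With local
times as weights, one gets limit theorems for sums sampled by a random walk. This was done
by Guillotin-Plantard \& Schneider (2003) for martingale differences, by
Guillotin-Plantard \& Prieur (2007) for $\theta_2$-weakly dependent sequences, and by
Cohen \& Conze (2017, 2021) for algebraic actions. In the second kind, the sequence is
nearly arbitrary and the weights are random. This line goes back to Salem \& Zygmund
(1954) and Sudakov (1978). The result closest to ours is the almost sure central limit
theorem of Bobkov (2003) for orthonormal sequences with independent random signs; see also
Bobkov \& G\"otze (2007). There, the exceptional set of weights depends on $(\xi_k)$.

For the law of large numbers this dependence can be removed. The return times theorem of
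Bourgain (1989) says that, if $g$ is a square integrable function on an ergodic system
$(Y,\nu,R)$, then for almost every $y$ the weights $a_k=g(R^ky)$ make
$n^{-1}\sum_{k<n}a_k\xi_k$ converge almost surely for {\it every} sequence $(\xi_k)$ as
above. Lacey {\it et al.} (1994) showed that square integrable random walks with nonzero
mean are universal in the same sense, and Guillotin-Plantard \& Prieur (2007) took the
fluctuations in that theorem as their starting point. We ask whether the fluctuations
themselves are universal. Can one sequence of weights, or one path of the walk, serve for
all systems, with no weak dependence assumption?

We show that it can, provided that the periodogram of $(\xi_k)$ is uniformly integrable
and its spectral density is bounded (Theorem \ref{main} of Section \ref{clt}). The weights
may come from any K-system, and no rate of mixing is required of them either. The
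condition on the periodogram reflects a real obstruction: for every normalized array of
weights, some weakly mixing, triplewise independent sequence of signs violates the central
limit theorem (Theorem \ref{neg}). It follows that universal weights exist for ergodic
$k$-wise independent sequences if and only if $k\geq4$ (Corollary \ref{four}). For a random
walk with nonzero mean, we prove that almost every path does the same thing to every
system in our class: it rescales the ordinary ergodic sum and adds to it an independent
Gaussian variable (Theorem \ref{walk} of Section \ref{sampled}).

The main difficulty lies in the zero entropy part of $(\xi_k)$. It carries no martingale,
and it may be chosen after the weights are known. We approximate its orbits by sequences
taken from a list of small exponential size, and show that each member of the list fails
with exponentially small probability. Independence between random and zero entropy
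sequences is classical at the scale of the law of large numbers (see Kamae, 1973); we need
it at the scale $\sqrt n$. The exponential bound combines the conditioning argument of
Marton (1986) with a discrete form of the relation between entropy and drift (F\"ollmer,
1985). The rest of the sequence is handled by martingale approximation, in the tradition
of Gordin (1969).

Section \ref{def} contains the definitions. Examples are given in Section \ref{examples}
and a statistical application in Section \ref{param}. Theorems \ref{main} and \ref{neg}
are proved in the Appendix.

\section{Definitions}\label{def}
A dynamical system $(E,\mu,T)$ is an invertible measure preserving map of a standard
probability space. Observables are real valued. We write $\bbT=\bbR/\bbZ$ and
$e(\theta)=e^{2\pi i\theta}$. For $u\in\ell^2(\bbZ)$, the norm is denoted by $|u|$, and
$\hat u(\theta)=\sum_ku_ke(k\theta)$. The spectral measure $\sigma_f$ of
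$f\in\mathbb L^2(\mu)$ is the even measure on $\bbT$ such that
$$\Big\|\sum_ku_k\,f\circ T^k\Big\|_2^2=\int_\bbT|\hat u|^2\,d\sigma_f$$
for every finitely supported $u$. Its density, if any, is denoted by $h_f$. A function
which has a spectral density is centered.

A stationary filtration is an increasing sequence of $\sigma$-algebras
$\cF_k=T^{-k}\cF_0$, $k\in\bbZ$. We put $\cF_{-\infty}=\bigcap_k\cF_k$ and
$\cF_\infty=\bigvee_k\cF_k$.

\begin{defn}
A function $f\in\mathbb L^2(\mu)$ is {\rm regular} if, for some stationary filtration, it
is $\cF_\infty$-measurable and $\bbE_\mu(f|\cF_{-\infty})=0$. It is {\rm elementary} if
\begin{equation}\label{elem}
f=\sum_{|i|\leq r}d_i\circ T^i,
\end{equation}
where the $d_i$ are bounded, $\cF_0$-measurable, and $\bbE_\mu(d_i|\cF_{-1})=0$.
\end{defn}

Regularity involves no rate; it is the type of assumption under which Peligrad \& Wu
(2010) study Fourier transforms. A regular function is an $\mathbb L^2$-limit of
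elementary functions for the same filtration: take
$\bbE_\mu(f'|\cF_r)-\bbE_\mu(f'|\cF_{-r-1})$ with $f'$ bounded and close to $f$. The
function (\ref{elem}) has spectral density
\begin{equation}\label{helem}
h_f(\theta)=\sum_{i,i'}e((i-i')\theta)\,\bbE_\mu(d_id_{i'})\,,
\end{equation}
so every regular function has a spectral density.

The Pinsker $\sigma$-algebra $\Pi$ is the largest invariant $\sigma$-algebra on which $T$
has zero entropy. By a theorem of Rokhlin \& Sinai (1961), every system has a stationary
filtration such that $\cF_\infty$ is the whole $\sigma$-algebra and $\cF_{-\infty}=\Pi$.
Hence $f-\bbE_\mu(f|\Pi)$ is always regular. A K-system is one for which $\Pi$ is trivial.
It is mixing, and all its centered square integrable functions are regular.

\begin{defn}
The {\rm periodogram} of $f\in\mathbb L^2(\mu)$ is
$$I_n(x,\theta)=\frac1n\Big|\sum_{k=0}^{n-1}f(T^kx)\,e(k\theta)\Big|^2 .$$
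We call it {\rm uniformly integrable} if the family $\{I_n\}_{n\geq1}$ is uniformly
integrable on $E\times\bbT$ for the measure $\mu\otimes d\theta$.
\end{defn}

\begin{lem}\label{space}
The functions with a uniformly integrable periodogram form a closed $T$-invariant subspace
of $\mathbb L^2(\mu)$, which contains all regular functions.
\end{lem}

\preuve{Proof of Lemma \ref{space}}
The maps $f\mapsto n^{-1/2}\sum_{k<n}f(T^kx)e(k\theta)$ are linear isometries into
$\mathbb L^2(E\times\bbT)$ which commute with $T$. This gives the first assertion. If
$f=d_i$ is as in (\ref{elem}), the sum is a martingale with bounded increments, and
Azuma's inequality gives $\sup_{n,\theta}\bbE_\mu I_n^2(\cdot,\theta)<\infty$. Linearity
and approximation give the second assertion.
\epreuve

\section{Central limit theorem for return times weights}\label{clt}
Let $(Y,\nu,R)$ be a second dynamical system and $g\in\mathbb L^2(\nu)$. For a fixed
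$y\in Y$ we consider the random variables on $(E,\mu)$
$$\Sigma_n=\Sigma_n(f)=\frac1{\sqrt n}\sum_{k=0}^{n-1}g(R^ky)\,f\circ T^k ,$$
and we set $\sigma^2(g,f)=\int_\bbT h_f\,d\sigma_g$.

\begin{theo}\label{main}
\hspace{1em}\\
Assume that $R$ is ergodic and that $g$ is regular. There is a set $Y_0$ of full measure,
depending only on $(Y,\nu,R,g)$, with the following property. Let $y\in Y_0$, let
$(E,\mu,T)$ be any system such that $R\times T$ is ergodic, and let $f\in\mathbb L^2(\mu)$
satisfy
\begin{itemize}
\item[$(A_1)$] $f$ has a bounded spectral density,
\item[$(A_2)$] the periodogram of $f$ is uniformly integrable.
\end{itemize}
Then, with $\sigma^2=\sigma^2(g,f)$:
\begin{itemize}
\item[$(i)$] $\Sigma_n$ converges in distribution to $\cN(0,\sigma^2)$, and
$\bbE_\mu\Sigma_n^2\to\sigma^2$;
\item[$(ii)$] if $(U_n)$ are random variables on $E$ such that $U_n\circ T-U_n\to0$ in
probability, then for every real $t$
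$$\bbE_\mu\,e^{i(U_n+t\Sigma_n)}-e^{-t^2\sigma^2/2}\,\bbE_\mu\,e^{iU_n}
\xrightarrow[n\to+\infty]{}0\,.$$
\end{itemize}
In particular, if $R$ is a K-system, this holds for every centered $g\in\mathbb L^2(\nu)$,
with $T$ ranging over all ergodic systems.
\end{theo}

Our second theorem shows that no choice of weights allows one to omit $(A_2)$.

\begin{theo}\label{neg}
\hspace{1em}\\
Let $\{a_{n,k}\}$ be a triangular array of real numbers with finitely supported rows, such
that $\sum_ka_{n,k}^2=1$ and $\max_k|a_{n,k}|\to0$. There is a weakly mixing stationary
sequence $(\xi_k)$ of fair signs, any three of which are independent, such that
$\sum_ka_{n,k}\xi_k$ does not converge in distribution.
\end{theo}

\noindent{\bf Remark:}
\begin{itemize}
\item The sequence in Theorem \ref{neg} is bounded and has spectral density $1$. For equal
weights, counterexamples with limited independence are due to Janson (1988), Bradley \&
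Pruss (2009) and Bradley (2010). Our proof uses Baire category, as did Voln\'y (1990) for
ordinary sums.
\item If $\max_k|a_{n,k}|$ does not tend to $0$, independent signs already violate the
central limit theorem. Indeed $\prod_k\cos(ta_{n,k})$ then vanishes somewhere in a fixed
bounded interval for infinitely many $n$.
\item No unbounded density can be allowed in $(A_1)$. Let $h$ be an unbounded spectral
density, and choose another one, $h'$, with $\int hh'=\infty$. Let $f$ and $g$ generate
Gaussian sequences with densities $h$ and $h'$. They are moving averages of independent
variables, hence regular, and $f$ satisfies $(A_2)$. Part $(i)$, applied to the Gaussian
sequence with density $h\wedge M$, gives
$\liminf_n\bbE_\mu\Sigma_n^2(f)\geq\int(h\wedge M)h'$ for every $M$. So the Gaussian
variables $\Sigma_n(f)$ are not tight.
\item We do not know whether weights of zero entropy can have the property in
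Theorem \ref{main}, apart from $g=0$.
\end{itemize}

\section{Central limit theorem for sums sampled by a random walk with nonzero mean}
\label{sampled}
\subsection{The main result}
Let $S_0=0$ and $S_n=X_1+\dots+X_n$ be a random walk on $\bbZ$, defined on
$(\Omega,\bbP)$. We assume that $\bbE|X_1|<\infty$, that $m=\bbE X_1\neq0$, and that the
support of $X_1$ generates the group $\bbZ$. Put
$$\varphi(\theta)=\bbE\,e(\theta X_1),\qquad \Phi=\frac{1-|\varphi|^2}{|1-\varphi|^2},
\qquad\tau^2(f)=\int_\bbT\Phi\,h_f\,d\theta\,.$$
We compare the sampled sums with the ordinary ones:
$$Z_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}f\circ T^{S_k(\omega)},\qquad
O_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}f\circ T^k .$$

\begin{theo}\label{walk}
\hspace{1em}\\
There is a set $\Omega_0$ of probability one such that, for every $\omega\in\Omega_0$,
every ergodic system $(E,\mu,T)$, every $f$ satisfying $(A_1)$ and $(A_2)$, and every real
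$t$,
$$\bbE_\mu\,e^{itZ_n}-e^{-t^2\tau^2(f)/2}\;
\bbE_\mu\exp\Big(\frac{it}{\sqrt{|m|}}\,O_{\lfloor|m|n\rfloor}\Big)
\xrightarrow[n\to+\infty]{}0\,.$$
Consequently $Z_n$ converges in distribution if and only if $O_n$ does. Moreover $O_n$
converges to $\cN(0,s^2)$, $s\geq0$, if and only if $Z_n$ converges to
$\cN(0,s^2/|m|+\tau^2(f))$.
\end{theo}

\noindent{\bf Remark:}\\
{\bf 1.} The $\theta_2$ condition of Guillotin-Plantard \& Prieur (2007) implies that the
sequence is ergodic and regular, that its covariances are summable, and, by Gordin (1969),
that $O_n$ is asymptotically normal. So Theorem \ref{walk} contains their Theorem 4.1 for
the walks considered here. Their result also covers transient walks with infinite mean,
which our method does not reach.\\
{\bf 2.} The same decomposition holds for sampling at the return times of $y$ to a set $B$
in a K-system. It suffices to apply Theorem \ref{main} $(ii)$ with $g={\bf1}_B-\nu(B)$ and
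$U_n=t\nu(B)O_n$.

\subsection{Computation of the variance}
Replacing $(S_n,T)$ by $(-S_n,T^{-1})$ changes neither the assumptions nor the law of
$O_n$. We may therefore suppose that $m>0$. We first realize the local times of the walk
as a regular stationary sequence.

An excursion is a possible path $\lambda=(\lambda_0=0,\lambda_1,\dots,\lambda_l)$ of the
walk, stopped at its first positive value. Denote its probability by $q(\lambda)$ and its
height by $H(\lambda)=\lambda_l$. As $m>0$, the length $l$ is integrable, and so is $H$ by
Wald's identity. Every positive step $u$ is a height. If $u'\leq0$ is another possible
step, the steps $u',u,\dots,u$ produce a height congruent to $u'$ modulo $u$. Hence the
heights have greatest common divisor $1$.

Consider the Markov chain on the pairs $(\lambda,i)$, $0\leq i<H(\lambda)$, which goes from
$(\lambda,i)$ to $(\lambda,i+1)$ when this is possible, and otherwise to $(\lambda',0)$
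with probability $q(\lambda')$. It is irreducible, aperiodic and positive recurrent. Let
$(Y,\nu,R)$ be the shift on its stationary trajectories $y=(y_z)_{z\in\bbZ}$. The tail
$\sigma$-algebra of the past is trivial, so $R$ is mixing and every centered function in
$\mathbb L^2(\nu)$ is regular.

Say that the excursion $\lambda$ starts at $z$ if $y_z=(\lambda,0)$, and set
$$N(x)=\sum_{z\geq x,\ y_z=(\lambda,0)}\#\{0\leq k<l:\ z+\lambda_k=x\}\,.$$
Then $N(x)=N(0)\circ R^x$. Put end to end, the excursions starting at the sites $z\geq0$
form a random walk issued from the first such site $z_0$. Its steps are independent of
$z_0$ and distributed as $(X_i)$. For $x\geq0$, $N(x)$ is its total number of visits to
$x$. By transience, $N(0)$ is dominated by a geometric variable, so it is square
integrable. The law of large numbers gives $\sum_{0\leq x<M}N(x)\sim M/m$, whence
$\bbE_\nu N(0)=1/m$. Thus
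$$g=N(0)-1/m$$
is regular. The next formula is essentially in Spitzer (1964); see also Cohen \& Conze
(2021).

\begin{pr}\label{var}
We have $m\,d\sigma_g=\Phi\,d\theta$, and hence $m\,\sigma^2(g,f)=\tau^2(f)$.
\end{pr}

\preuve{Proof of Proposition \ref{var}}
Let $G(x)=\sum_{k\geq0}\bbP(S_k=x)$. For $x\geq0$, the Markov property at the earlier of
two visits gives
$$m\,\bbE_\nu\big(N(0)N(x)\big)=G(x)+G(-x)-{\bf1}_{\{x=0\}}\,.$$
These are the Fourier coefficients of $m\sigma_g+m^{-1}\delta_0$. They are also the limits,
as $s\uparrow1$, of those of the nonnegative functions
$${\rm Re}\,\frac{1+s\varphi}{1-s\varphi}=\frac{1-s^2|\varphi|^2}{|1-s\varphi|^2}\,.$$
Since $\varphi\neq1$ on $\bbT\setminus\{0\}$, these functions converge to $\Phi$ locally
uniformly there. Finally $\sigma_g$ has no atom at $0$.
\epreuve

\subsection{Proof of Theorem \ref{walk}}
The event $\{z_0=0\}$ has positive measure, and conditionally on it the walk constructed
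above has the law of $(S_k)$. So, for almost every $\omega$, the total local times
$(N(x))_{x\geq0}$ satisfy Birkhoff's theorem, and the weights $N(x)-1/m$ satisfy the
conclusions of Theorem \ref{main}. We also require that $S_k/k\to m$. This defines
$\Omega_0$.

Let $M=\lfloor mn\rfloor$ and $N_n(x)=\#\{k<n:S_k=x\}$, and fix $0<\varepsilon<1$. For
large $n$ we have $S_k<(1+\varepsilon)M$ for all $k<n$, and $S_k>(1-\varepsilon)M$ for all
$k\geq n$. The walk spends a finite time at negative sites. Therefore
$$\sum_x\big(N_n(x)-N(x){\bf1}_{[0,M)}(x)\big)^2\leq O(1)+\sum_{|x-M|\leq\varepsilon M}N(x)^2
=\big(2\varepsilon\,\bbE_\nu N(0)^2+o(1)\big)M\,.$$
As $\varepsilon$ is arbitrary, the left hand side is $o(n)$. By $(A_1)$,
$$Z_n=m^{-1/2}\,O_M+m^{1/2}\,\Sigma_M+o(1)\quad\mbox{in }\mathbb L^2(\mu)\,.$$
Since $\|O_M\circ T-O_M\|_2\to0$, Theorem \ref{main} $(ii)$ and Proposition \ref{var} give
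the first assertion. The others follow, because $(O_n)$ is bounded in $\mathbb L^2$,
$\|O_{n+1}-O_n\|_2\to0$, and the integers $\lfloor mn\rfloor$ have bounded gaps.
\epreuve

\noindent{\bf Remark:}\\
If $X_1$ is not constant, Theorem \ref{walk} is false without $(A_2)$. By the approximation
above and Birkhoff's theorem, the weights $(N_n(x)-N_n(x-1))/\sqrt n$ almost surely tend to
$0$ uniformly in $x$, and the sum of their squares tends to
$\int|1-e(\theta)|^2\Phi\,d\theta>0$. Let $(\xi_k)$ be given by Theorem \ref{neg} for these
weights, normalized, and take $f=\xi_0-\xi_1$. Then $(A_1)$ holds and $O_n\to0$, but $Z_n$
has no limit law.

\section{Examples}\label{examples}
\subsection{Example 1: mixing sequences without rates}
A centered square integrable sequence which is strongly mixing, or $\theta_2$-weakly
dependent, or a function of independent and identically distributed innovations, is
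regular. By Lemma \ref{space}, only $(A_1)$ has to be checked. This is not enough for the
ordinary central limit theorem: Herrndorf (1983) gave a strongly mixing orthogonal
counterexample. Theorems \ref{main} and \ref{walk} apply to it nevertheless.

\subsection{Example 2: sequences with limited independence}
\begin{cor}\label{four}
Almost every sequence $(\varepsilon_k)$ of independent fair signs has the following
property: for every stationary ergodic $4$-wise independent sequence $(\xi_k)$ with mean
$0$ and variance $1$, $n^{-1/2}\sum_{k<n}\varepsilon_k\xi_k$ converges in distribution to
$\cN(0,1)$. No triangular array with $\sum_ka_{n,k}^2=1$ has the corresponding property for
$3$-wise independent sequences.
\end{cor}

\preuve{Proof of Corollary \ref{four}}
The spectral density is $1$. If $\psi$ is bounded and $\bbE\psi(\xi_0)=0$, expanding the
fourth power gives $\bbE|\sum_{k<n}\psi(\xi_k)e(k\theta)|^4\leq3\|\psi\|_\infty^4n^2$. So
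$\psi(\xi_0)$ satisfies $(A_2)$, and so does $\xi_0$ by Lemma \ref{space}. We conclude with
Theorem \ref{main}, Theorem \ref{neg} and the remark following them.
\epreuve

This class contains the zero entropy processes of Flaminio (1993) and the $5$-wise
independent counterexample of Bradley (2010) to the ordinary central limit theorem.

\subsection{Example 3: systems which are not weakly mixing}
Let $T(u,v)=(u+\alpha,v+u)$ on $\bbT^2$, with $\alpha$ irrational, and let
$f(u,v)=\sqrt2\cos2\pi v$. The functions
$$f\circ T^k=\sqrt2\cos2\pi\big(v+ku+k(k-1)\alpha/2\big)$$
are orthonormal. If $\alpha$ has bounded partial quotients, the periodogram is uniformly
bounded, by the estimate of Hardy \& Littlewood (1914) for theta sums. Thus, for weights
taken from a K-system, Theorem \ref{main} holds for all such $\alpha$ at once, although
these systems have zero entropy and are not weakly mixing.

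\section{Application to parametric estimation with a fixed random design}\label{param}
Suppose that we observe $\zeta_k=\beta a_k+\xi_k$, $0\leq k<n$, where $\beta$ is unknown.
The design $a_k=g(R^ky)$ is drawn once from a K-system, with $g$ centered and nonzero. It
is then used against any noise $\xi_k=f\circ T^k$, whose law may even depend on $y$. Let
$$\hat\beta_n=\frac{\sum_{k<n}a_k\zeta_k}{\sum_{k<n}a_k^2}\,,\qquad
\hat s_n^2=\frac1n\sum_{k<n}(\zeta_k-\hat\beta_na_k)^2 .$$

\begin{cor}\label{stat}
For almost every design and every nonzero ergodic noise satisfying $(A_1)$ and $(A_2)$,
$\sqrt n(\hat\beta_n-\beta)$ converges in distribution to
$\cN(0,\sigma^2(g,f)/\|g\|_2^4)$. If moreover the $g\circ R^k$ are uncorrelated, then
$$\Big(\sum_{k<n}a_k^2\Big)^{1/2}\,\frac{\hat\beta_n-\beta}{\hat s_n}
\xrightarrow[n\to+\infty]{}\cN(0,1)\quad\mbox{in distribution.}$$
\end{cor}

\preuve{Proof of Corollary \ref{stat}}
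We have $\sqrt n(\hat\beta_n-\beta)=\Sigma_n/(n^{-1}\sum_{k<n}a_k^2)$, and the denominator
tends to $\|g\|_2^2$. Moreover
$\hat s_n^2=n^{-1}\sum_{k<n}\xi_k^2-(\hat\beta_n-\beta)^2n^{-1}\sum_{k<n}a_k^2$ tends to
$\|f\|_2^2$ in probability. For an uncorrelated design,
$\sigma^2(g,f)=\|g\|_2^2\|f\|_2^2$.
\epreuve

So the confidence interval computed as if the errors were independent has the correct
asymptotic level for each of these noises.

\section{Appendix}
\subsection{Proof of Theorem \ref{main}}
We begin by putting two classical results in the form we need.

\begin{lem}\label{mart}
For all $t\in\bbR$ and $B,\delta>0$ there is $\gamma_0>0$ with the following property. Let
$(m_k)_{0\leq k<n}$ be martingale differences for a filtration $(\cG_k)_{-1\leq k<n}$ on
any probability space, and let $v\in[0,B]$. If $\bbE\max_km_k^2\leq\gamma_0$ and
$\bbE|\sum_km_k^2-v|\leq\gamma_0$, then
$$\bbE\Big|\bbE\big(e^{it\sum_km_k}\,\big|\,\cG_{-1}\big)-e^{-t^2v/2}\Big|\leq\delta\,.$$
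\end{lem}

\preuve{Proof of Lemma \ref{mart}}
By Theorem 2.3 in McLeish (1974), the row sums of a martingale difference array converge to
$\cN(0,v)$ if $\max_k|m_k|\to0$ in $\mathbb L^2$ and $\sum_km_k^2\to v$ in probability. (The
case $v=0$ reduces to $v=1$ by appending small independent increments.) If the lemma were
false, there would be a sequence of counterexamples with $\gamma_0\to0$ and $v$ convergent.
For each of them, some $A\in\cG_{-1}$ satisfies
$|\bbE{\bf1}_A(e^{it\sum_km_k}-e^{-t^2v/2})|\geq\delta/4$, and so $\bbP(A)\geq\delta/8$.
The hypotheses of McLeish's theorem remain true under $\bbP(\cdot|A)$, which is a
contradiction.
\epreuve

\begin{lem}\label{ww}
Let $\phi\in\mathbb L^\infty(\nu)$. For almost every $y$, for every system such that
$R\times T$ is ergodic and every $\psi\in\mathbb L^1(\mu)$,
$$\frac1n\sum_{k<n}\phi(R^ky)\,\psi\circ T^k\longrightarrow\bbE_\nu\phi\;\bbE_\mu\psi
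\quad\mbox{in }\mathbb L^1(\mu)\,.$$
\end{lem}

\preuve{Proof of Lemma \ref{ww}}
By the Wiener--Wintner theorem (see Assani, 2003), for almost every $y$ the averages
$n^{-1}\sum_{k<n}\phi(R^ky)e(k\theta)$ tend to $0$ at every $\theta$ such that $e(\theta)$
is not an eigenvalue of $R$. If $\psi\in\mathbb L^2(\mu)$ is centered, $\sigma_\psi$ gives
no mass to the countably many remaining points, since $R\times T$ is ergodic. Dominated
convergence gives the result for such $\psi$. Constants are covered by Birkhoff's theorem,
and the general case follows by density.
\epreuve

\preuve{Step 1. Reduction to elementary weights}
If $h_f\leq H$, replacing $g$ by $g'$ changes $\Sigma_n$ by a variable whose squared
$\mathbb L^2(\mu)$-norm is at most $Hn^{-1}\sum_{k<n}(g-g')^2(R^ky)$. This tends to
$H\|g-g'\|_2^2$ for almost every $y$. Also
$|\sigma(g,f)-\sigma(g',f)|\leq\sqrt H\|g-g'\|_2$. Using a sequence of elementary
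functions converging to $g$, we see that it is enough to prove $(i)$ when
$$g=\sum_{|i|\leq r}d_i\circ R^i,\qquad|d_i|\leq D,$$
is elementary for a filtration $(\cG_k)$. In Steps 1 to 5 we assume this, and $C$ denotes
constants which depend only on $r$ and $D$.

We modify the weights near the two ends of $[0,n)$ by setting
\begin{equation}\label{adef}
a_l=\sum_{|i|\leq r}d_i(R^{l+i}y)\,{\bf1}_{\{0\leq l+i<n\}}\,,\qquad
p_n=\frac{|\hat a|^2}n\,,\qquad\tilde\Sigma_n(f)=\frac1{\sqrt n}\sum_la_l\,f\circ T^l .
\end{equation}
At most $C$ weights are changed, each by at most $C$. Hence
$\|\Sigma_n(f)-\tilde\Sigma_n(f)\|_2\to0$ for every $f\in\mathbb L^2(\mu)$.

\preuve{Step 2. The weights conditioned on a rare event}
Let $\nu(A)>0$ and $Q=\nu(\cdot|A)$. Choose $\cG_{k-1}$-measurable versions, bounded by
$D$, of
$$b_{i,k}=\bbE_Q(d_i\circ R^k\,|\,\cG_{k-1})\,.$$
By Hoeffding's lemma, the variable
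$\Xi=D^{-2}\sum_{k<n}(b_{i,k}\,d_i\circ R^k-b_{i,k}^2/2)$ satisfies $\bbE_\nu e^\Xi\leq1$.
So $\bbE_Qe^\Xi\leq1/\nu(A)$. Since $\bbE_Q(b_{i,k}\,d_i\circ R^k)=\bbE_Qb_{i,k}^2$, Jensen's
inequality gives
\begin{equation}\label{drift}
\sum_{k<n}\bbE_Q\,b_{i,k}^2\leq2D^2\log\frac1{\nu(A)}\,.
\end{equation}
The variables $d_i\circ R^k-b_{i,k}$ are martingale differences under $Q$, bounded by $2D$.
Splitting each $d_i\circ R^k$ in this way in (\ref{adef}), we get $a=a'+a''$, where $a''$
comes from the drifts $b_{i,k}$. By Azuma's inequality and (\ref{drift}), there is a
constant $C_1$, depending only on $r$ and $D$, such that
\begin{equation}\label{split}
\sup_\theta\bbE_Q|\hat a'(\theta)|^4\leq C_1n^2,\qquad
\bbE_Q|a''|^2\leq C_1\log\frac1{\nu(A)}\,.
\end{equation}

\begin{lem}\label{ui}
For almost every $y$, the family $\{p_n\}$ is uniformly integrable on $\bbT$.
\end{lem}

\preuve{Proof of Lemma \ref{ui}}
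For an integer $K\geq1$, let $A=\{\int(\sqrt{p_n}-K)_+^2d\theta>4C_1/K^2\}$, and suppose
that $\nu(A)>0$. We have
$$(\sqrt{p_n}-K)_+^2\leq\frac{2|\hat a'|^4}{n^2K^2}+\frac{2|\hat a''|^2}n\,.$$
Integrating with respect to $Q\otimes d\theta$ and using (\ref{split}), we get
$\nu(A)\leq e^{-n/K^2}$. The lemma follows from the Borel--Cantelli lemma and the inequality
$p\,{\bf1}_{\{p>4K^2\}}\leq4(\sqrt p-K)_+^2$.
\epreuve

For such a point $y$ and every $H>0$, we deduce that
\begin{equation}\label{kappa}
\kappa_H(\eta):=\sup\Big\{\int p_n\psi\,d\theta:\ n\geq1,\ 0\leq\psi\leq H,\
\int\psi\,d\theta\leq\eta\Big\}\xrightarrow[\eta\to0]{}0\,.
\end{equation}
By Birkhoff's theorem, the Fourier coefficients of $p_n$ converge almost surely to those of
$h_g$. With Lemma \ref{ui}, this shows that $p_n\to h_g$ weakly in $\mathbb L^1(\bbT)$.
Hence $\bbE_\mu\tilde\Sigma_n^2=\int p_nh_f\,d\theta\to\sigma^2(g,f)$ under $(A_1)$.

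\preuve{Step 3. An exponential bound for one deterministic sequence}
Fix $t$ and $v$. For a real sequence $u\in\ell^2(\bbZ)$ and $0\leq j,k<n$, put
$$m_{j,k}(u)=\frac1{\sqrt n}\sum_{|i|\leq r}d_i(R^ky)\,u_{j+k-i}\,,\qquad
W_j(u)=\sum_{k<n}m_{j,k}(u)=\frac1{\sqrt n}\sum_la_lu_{j+l}\,,$$
$$\Psi_n(u)=\frac1n\sum_{j<n}e^{itW_j(u)},\qquad
\Delta_n(u)=\frac1n\sum_{j<n}\Big|\sum_{k<n}m_{j,k}^2(u)-v\Big|\,.$$
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{pars}
\frac1n\sum_jW_j^2(u)\leq\frac1{n^2}\int|\hat a|^2|\hat u|^2d\theta\,,\qquad
\frac1n\sum_{j,k}m_{j,k}^2(u)\leq\frac{C|u|^2}n\,.
\end{equation}

\begin{pr}\label{ld}
For all $t\in\bbR$ and $B,\delta>0$ there is $\gamma>0$, and for every $K\geq1$ there is
$c=c(t,B,\delta,K)>0$, such that the following holds. If $v\in[0,B]$,
$\|\hat u\|_\infty\leq K\sqrt n$ and $\max_l|u_l|\leq\gamma\sqrt n$, then
$$\nu\Big\{y:\ \Delta_n(u)\leq\gamma\ \mbox{ and }\
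\big|\Psi_n(u)-e^{-t^2v/2}\big|>4\delta\Big\}\leq4e^{-cn}.$$
\end{pr}

Note that $\gamma$ does not depend on $K$.

\preuve{Proof of Proposition \ref{ld}}
The event is covered by the four events
$$A=\big\{\Delta_n(u)\leq\gamma,\ \ {\rm Re}\,\big(z(\Psi_n(u)-e^{-t^2v/2})\big)>2\delta\big\},
\qquad z^4=1\,.$$
Suppose that one of them has measure larger than $e^{-cn}$, with $c\leq1$, and let
$Q=\nu(\cdot|A)$. As in Step 2, write $m_{j,k}=m'_{j,k}+m''_{j,k}$ and $W_j=W_j'+W_j''$,
where the second terms come from the drifts. We have $|u|^2\leq K^2n$. The computations
leading to (\ref{pars}), together with (\ref{drift}) and (\ref{split}), give
\begin{equation}\label{small}
\frac1n\sum_j\bbE_Q(W_j'')^2\leq\frac{K^2}n\,\bbE_Q|a''|^2\leq CK^2c
\end{equation}
and
$$\frac1n\sum_{j,k}\bbE_Q(m''_{j,k})^2\leq\frac{CK^2}n\sum_{i,k}\bbE_Qb_{i,k}^2\leq CK^2c\,.$$
Since $\Delta_n(u)\leq\gamma$ on $A$, the last bound and (\ref{pars}) yield
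$$\frac1n\sum_j\bbE_Q\Big|\sum_k(m'_{j,k})^2-v\Big|\leq\gamma+CK^2\sqrt c\,.$$
Moreover $|m'_{j,k}|\leq C\gamma$.

Let $\gamma_0$ be given by Lemma \ref{mart}. Choose $\gamma\leq\gamma_0/2$ with
$(C\gamma)^2\leq\gamma_0$. Then choose $c$ so that $CK^2\sqrt c\leq\gamma_0/2$ and
$t^2CK^2c\leq\delta^2$. Apply Lemma \ref{mart} to $(m'_{j,k})_k$ under $Q$, the index $j$
being drawn uniformly and independently, and included in the initial $\sigma$-algebra. With
(\ref{small}) we obtain $|\bbE_Q\Psi_n(u)-e^{-t^2v/2}|\leq2\delta$. This contradicts the
definition of $A$.
\epreuve

\preuve{Step 4. The set $Y_0$ and functions of zero entropy}
Let $\pi_Ku$ be the real sequence with Fourier transform
$\hat u\,\min(1,K\sqrt n/|\hat u|)$. The map $\pi_K$ is $1$-Lipschitz on $\ell^2(\bbZ)$,
because the projection of the plane onto a disc is. Let $J=[-r,2n+r)\cap\bbZ$. Only the
coordinates in $J$ enter the definitions of Step 3. We assume $n\geq2r$, so that
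$\#J\leq3n$.

A dictionary is a finite set $\cW\subset\bbQ^\ell$, for some $\ell\geq1$. Let $\cW_n$ be the
set of sequences supported by $J$ which are obtained by concatenating words of $\cW$, the
last one being cut if necessary. If
\begin{equation}\label{dict}
\#\cW\leq e^{c\ell/4},
\end{equation}
then $\#\cW_n\leq e^{3cn/4}$ for large $n$. By Proposition \ref{ld} and the Borel--Cantelli
lemma, for almost every $y$, for all large $n$ and {\it all} $u\in\pi_K(\cW_n)$,
\begin{equation}\label{good}
\max_l|u_l|\leq\gamma\sqrt n\ \mbox{ and }\ \Delta_n(u)\leq\gamma\quad\Longrightarrow\quad
\big|\Psi_n(u)-e^{-t^2v/2}\big|\leq4\delta\,.
\end{equation}
Define $Y_0$ by requiring:
\begin{itemize}
\item this property, for all rational $t$, $\delta>0$ and $v\in[0,B]$, all positive integers
$B$ and $K$, and all dictionaries satisfying (\ref{dict}) with $c=c(t,B,\delta,K)$;
\item the almost sure conclusions of Step 2;
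\item Lemma \ref{ww} for all the functions $d_id_{i'}$ and
$(g\circ R^i)(g\circ R^{i'})$.
\end{itemize}
These are countably many conditions of full measure, and none of them depends on the choice
of $(E,\mu,T,f)$.

Fix $y\in Y_0$ and a system such that $R\times T$ is ergodic. In this step we prove $(i)$ when
$f$ is $\Pi$-measurable. Let $h_f\leq H$ and $\sigma^2=\sigma^2(g,f)$. Fix rational numbers
$t$ and $\delta>0$, and an integer $B>\sigma^2$. They determine $\gamma$. The parameters $v$,
$K$ and $\eta$ will be chosen at the end. We pass from the orbit of $f$ to an element of
$\pi_K(\cW_n)$ in three stages.

\smallskip\noindent{\it The orbit.} For $x\in E$, define $F=F(x)$ by
$F_l=f(T^lx){\bf1}_J(l)$. Then $W_j(F)=\tilde\Sigma_n(f)\circ T^j$, so that
\begin{equation}\label{cf}
\bbE_\mu\Psi_n(F)=\bbE_\mu e^{it\tilde\Sigma_n(f)} .
\end{equation}
In the same way, $\sum_km_{j,k}^2(F)$ is the composition with $T^j$ of
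$$\sum_{i,i'}\frac1n\sum_{k<n}(d_id_{i'})(R^ky)\,\big((f\circ T^{-i})(f\circ T^{-i'})\big)\circ T^k .$$
By Lemma \ref{ww} and (\ref{helem}), this converges in $\mathbb L^1(\mu)$ to
$\int h_gh_f=\sigma^2$. Using also $f\in\mathbb L^2$ and stationarity, we get
\begin{equation}\label{orbit}
\bbE_\mu\Delta_n(F)\to|v-\sigma^2|\,,\qquad\bbE_\mu\max_l|F_l|=o(\sqrt n)\,.
\end{equation}
For any two random sequences $u,u'$ on $E$, the bounds (\ref{pars}) give
\begin{align}
\bbE_\mu|\Psi_n(u)-\Psi_n(u')|&\leq|t|\Big(\int p_n\,\frac{\bbE_\mu|\hat u-\hat u'|^2}n\,
d\theta\Big)^{1/2},\label{lip1}\\
|\Delta_n(u)-\Delta_n(u')|&\leq\frac Cn\,|u-u'|\,|u+u'|\,.\label{lip2}
\end{align}

\smallskip\noindent{\it Flattening the spectrum.} Assumption $(A_2)$ implies that
$$\varepsilon_K^2:=\sup_n\frac1n\,\bbE_\mu|F-\pi_KF|^2\xrightarrow[K\to+\infty]{}0\,.$$
By $(A_1)$, we have
$\bbE_\mu|\hat F-\widehat{\pi_KF}|^2\leq\bbE_\mu|\hat F|^2\leq3Hn$ at every $\theta$. Hence,
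by (\ref{lip1}),
\begin{equation}\label{err1}
\bbE_\mu|\Psi_n(F)-\Psi_n(\pi_KF)|\leq|t|\,\kappa_{3H}(\varepsilon_K^2)^{1/2}.
\end{equation}

\smallskip\noindent{\it Coding.} Let $\eta>0$. Take a $\Pi$-measurable function $f'$ with
finitely many values, all rational, such that $\|f-f'\|_2\leq\eta/4$. The entropy of the word
$(f',f'\circ T,\dots,f'\circ T^{\ell-1})$ is $o(\ell)$. Let $\cW$ be the set of its values
which have probability at least $e^{-c\ell/4}$. Then (\ref{dict}) holds, and by Markov's
inequality the probability of $\cW$ tends to $1$ as $\ell\to\infty$. Cut
$(f'(T^lx))_{l\geq-r}$ into words of length $\ell$, replace each word outside $\cW$ by a fixed
word of $\cW$, and restrict the result to $J$. Since $f'$ is bounded, for $\ell$ large and
fixed this gives $F'(x)\in\cW_n$ with $\bbE_\mu|F-F'|^2\leq\eta^2n$.

Put $u=\pi_KF'$. Then $\bbE_\mu|\pi_KF-u|^2\leq\eta^2n$ and
$|\widehat{\pi_KF}-\hat u|^2\leq4K^2n$. By (\ref{lip1}),
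\begin{equation}\label{err2}
\bbE_\mu|\Psi_n(\pi_KF)-\Psi_n(u)|\leq|t|\,\kappa_{4K^2}(\eta^2)^{1/2}.
\end{equation}
With $\rho=\varepsilon_K+\eta$, we also have $\bbE_\mu|F-u|^2\leq\rho^2n$. So (\ref{orbit}) and
(\ref{lip2}) give
\begin{equation}\label{err3}
\limsup_n\bbE_\mu\Big(\Delta_n(u)+\frac{\max_l|u_l|}{\sqrt n}\Big)\leq
|v-\sigma^2|+C\rho\,(2\sqrt{3H}+\rho)+\rho\,.
\end{equation}

Now choose $v\in[0,B]$ rational and close to $\sigma^2$, then $K$ large, then $\eta$ small. By
(\ref{kappa}), we can arrange that $t^2|v-\sigma^2|/2$ and the right hand sides of
(\ref{err1}) and (\ref{err2}) are at most $\delta$, and that the right hand side of
(\ref{err3}) is less than $\gamma\delta$. By Markov's inequality, for large $n$ the sequence
$u(x)$ satisfies the hypotheses of (\ref{good}) outside a set of $\mu$-measure at most
$\delta$. Hence $\bbE_\mu|\Psi_n(u)-e^{-t^2v/2}|\leq6\delta$, and by (\ref{cf})
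$$\limsup_n\big|\bbE_\mu e^{it\tilde\Sigma_n(f)}-e^{-t^2\sigma^2/2}\big|\leq9\delta\,.$$
Here $\delta$ is arbitrary, and rational values of $t$ suffice because the sums are bounded in
$\mathbb L^2$. This proves $(i)$ for $\Pi$-measurable functions.

\preuve{Step 5. General functions}
Write $f=f_0+f_1$ with $f_0=\bbE_\mu(f|\Pi)$. This projection commutes with $T$, so
$\sigma_f=\sigma_{f_0}+\sigma_{f_1}$. Both parts thus have spectral densities bounded by $H$,
and $\sigma^2(g,f)=\sigma^2(g,f_0)+\sigma^2(g,f_1)$. The function $f_1$ is regular for the
Rokhlin--Sinai filtration $(\cF_k)$. By Lemma \ref{space}, $f_0$ satisfies $(A_2)$, so Step 4
applies to it.

We claim that $f_1$ is an $\mathbb L^2$-limit of functions $f'$, elementary for $(\cF_k)$,
with $h_{f'}\leq4H$. Let $f''$ be elementary and close to $f_1$, and let $h''$ be its spectral
density. The function $\chi=\min(1,\sqrt{H/h''})$ is even and continuous. Since
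$|\sqrt{h''}-\sqrt{h_{f_1}}|\leq\sqrt{h_{f''-f_1}}$ almost everywhere,
$$\int(1-\chi)^2h''=\int\big(\sqrt{h''}-\sqrt H\big)_+^2\leq\|f''-f_1\|_2^2\,.$$
Let $\sum_kq_ke(k\theta)$ be a Fej\'er mean of $\chi$ of high order. Then
$f'=\sum_kq_kf''\circ T^k$ is elementary, its density is at most $4H$, and $\|f'-f''\|_2^2$ is
as close as we like to the left hand side above. This proves the claim.

For such an $f'$ we have $h_{f_1-f'}\leq9H$, and therefore
$$\sup_n\|\tilde\Sigma_n(f_1-f')\|_2^2\leq\kappa_{9H}\big(\|f_1-f'\|_2^2\big)\,.$$
Also $\sigma^2(g,f')\to\sigma^2(g,f_1)$ as $f'\to f_1$, because $h_g$ is bounded. By
(\ref{kappa}), it remains to show that $\Sigma_n(f_0)+\Sigma_n(f')$ converges in distribution
to $\cN(0,\sigma^2(g,f_0)+\sigma^2(g,f'))$.

Write $f'=\sum_i\tilde d_i\circ T^i$ as in (\ref{elem}). Up to a uniform error $O(n^{-1/2})$,
$\Sigma_n(f')$ is the sum over $0\leq k<n$ of the $(\cF_k)$-martingale differences
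$$\frac1{\sqrt n}\sum_ig(R^{k-i}y)\,\tilde d_i\circ T^k .$$
They are uniformly $O(n^{-1/2})$. By Lemma \ref{ww} and (\ref{helem}), the sum of their squares
converges in $\mathbb L^1(\mu)$ to $\sigma^2(g,f')$. Lemma \ref{mart} shows that
$$\bbE_\mu\big(e^{it\Sigma_n(f')}\,\big|\,\cF_{-1}\big)\longrightarrow e^{-t^2\sigma^2(g,f')/2}
\quad\mbox{in }\mathbb L^1(\mu)\,.$$
As $\Sigma_n(f_0)$ is measurable for $\Pi\subset\cF_{-1}$, Step 4 completes the proof of $(i)$.

\preuve{Step 6. Proof of $(ii)$}
Now $g$ is any regular function. Put $D_n=e^{it\Sigma_n}-e^{-t^2\sigma^2/2}$. For each fixed
$j$, the invariance of $\mu$ and the assumption on $U_n$ give
$\bbE_\mu(e^{iU_n}D_n)=\bbE_\mu(e^{iU_n}D_n\circ T^j)+o(1)$. Hence, for every $L$,
\begin{equation}\label{cesaro}
\limsup_n\big|\bbE_\mu(e^{iU_n}D_n)\big|\leq\limsup_n\Big\|\frac1L\sum_{j<L}D_n\circ T^j\Big\|_2 .
\end{equation}
We have $\Sigma_n\circ T^j-\Sigma_n=\Sigma_n(f\circ T^j-f)$, and $f\circ T^j-f$ satisfies
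$(A_1)$ and $(A_2)$. By $(i)$,
$$\bbE_\mu\big(D_n\circ T^j\;\overline{D_n}\big)\longrightarrow
e^{-t^2\sigma^2}\big(e^{t^2c_j}-1\big),\qquad c_j=\int\cos(2\pi j\theta)\,h_fh_g\,d\theta\,.$$
By the Riemann--Lebesgue lemma, $c_j\to0$. So the right hand side of (\ref{cesaro}) tends to
$0$ as $L\to\infty$. Theorem \ref{main} is proved.
\epreuve

\subsection{Proof of Theorem \ref{neg}}
Let $\cP$ be the set of stationary laws on $\{-1,1\}^\bbZ$ which are invariant under
$\xi\mapsto-\xi$ and satisfy $\bbE(\xi_0\xi_k)=0$ for $k\neq0$. Under such a law, any three
coordinates are independent fair signs. The set $\cP$ is compact and metrizable for the weak
topology. Its weakly mixing elements form a $G_\delta$, since they are the laws $P$ such that
$P\otimes P$ is ergodic. The functions
$$\delta_n(P)=\sup_{|t|\leq1}\Big|\bbE_P\exp\Big(it\sum_ka_{n,k}\xi_k\Big)-e^{-t^2/2}\Big|$$
are continuous on $\cP$.

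Given $P\in\cP$, cut $\bbZ$ by a stationary renewal process whose gaps are $L$ or $L+1$ with
equal probabilities. Fill the blocks independently, according to the marginals of $P$. The
resulting law $P_L$ belongs to $\cP$ and tends to $P$ as $L\to\infty$. It is mixing, being the
law of a function of an irreducible aperiodic finite Markov chain. Given the cuts, the weighted
sum has independent centered block contributions. They are bounded by $(L+1)\max_k|a_{n,k}|$,
and their total variance is $1$. So $\delta_n(P_L)\to0$ by Lindeberg's theorem. It follows that
the weakly mixing laws with $\liminf_n\delta_n=0$ form a residual subset of $\cP$.

\begin{lem}\label{baire}
There is $\varepsilon>0$ such that, for every nonempty open set $O\subset\cP$, we have
$\sup_O\delta_n>\varepsilon$ for infinitely many $n$.
\end{lem}

This lemma implies the theorem. Indeed, the sets $\bigcup_{n\geq N}\{\delta_n>\varepsilon\}$
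are then open and dense. By Baire's theorem, some weakly mixing $P\in\cP$ satisfies
$\liminf_n\delta_n(P)=0<\limsup_n\delta_n(P)$. Convergence in distribution would force
$\delta_n(P)$ to converge.

\preuve{Proof of Lemma \ref{baire}}
Suppose that, for every $\varepsilon>0$, there is a nonempty open set $O$ on which
$\delta_n\leq\varepsilon$ for all large $n$. Fix $\varepsilon$ and $O$ for the moment, and take
$P\in O$. We construct three laws in $O$ which cannot all be close to normal.

\smallskip\noindent{\it Blocks.} Let $w=(w_0,\dots,w_{L-1})$ follow the marginal of $P$, let
$\rho$ be uniform on $\{0,\dots,L-1\}$, and let $s=(s_j)_{j\in\bbZ}$ have any law in $\cP$,
these three being independent. Set
$$\xi_{jL+i-\rho}=s_jw_i\,,\qquad j\in\bbZ,\ 0\leq i<L\,.$$
The law of $\xi$ belongs to $\cP$. Conditionally on lying in a single block, a window has the
same law as under $P$, because $P$ is symmetric. So we can fix $L$ such that the law of $\xi$
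lies in $O$, whatever the law of $s$. We have
$$\sum_ka_{n,k}\xi_k=\sum_jb_js_j\,,\qquad b_j=\sum_{i<L}a_{n,jL+i-\rho}\,w_i\,.$$
For each $n$, the sequence $b$ takes at most $L2^L$ values. The variable $v=\sum_jb_j^2$
satisfies $v\leq L$ and $\bbE v=1$, and $\max_j|b_j|\to0$ uniformly in $(w,\rho)$.

\smallskip\noindent{\it Coupled frequencies.} Since $\int|\hat b|^2d\theta\leq L$, we can
partition $\bbT$ into at most $N_0$ measurable cells, with $N_0$ depending only on $L$ and
$\varepsilon$, as follows. One cell has measure at most $\varepsilon$. On each of the others,
every one of the possible functions $|\hat b|$ varies by at most $\varepsilon$. Draw $\theta_1$
uniformly in $\bbT$, and then $\theta_2$ uniformly in the cell of $\theta_1$. Both are uniform,
and their joint density has squared $\mathbb L^2$-norm at most $N_0$. Let $\phi_1,\phi_2$ be
two further independent uniform variables.

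Fix $q\in\{0,1,2\}$. Given these four variables, let the $s_j$ be independent signs with means
$$\mu_j=\frac12\sum_{l=1}^q\cos2\pi(j\theta_l+\phi_l)\,.$$
The law of $s$ is stationary and symmetric, as one sees by translating the phases. For
$j\neq j'$ we have $\bbE(s_js_{j'})=\frac q8\,\bbE\cos2\pi(j-j')\theta_1=0$. So this law belongs
to $\cP$.

\smallskip\noindent{\it Characteristic functions.} Let $|t|\leq1$. Given $b$, the frequencies
and the phases, the characteristic function of $\sum_jb_js_j$ is
$$\exp\Big(it\sum_jb_j\mu_j-\frac{t^2}2\sum_jb_j^2(1-\mu_j^2)\Big)+O\Big(\sum_j|b_j|^3\Big),$$
and the error tends to $0$ uniformly. Put $\beta(\theta)=\sum_jb_j^2e(j\theta)$. Expanding
$\mu_j^2$, we get
$$\Big|\sum_jb_j^2\mu_j^2-\frac{qv}8\Big|\leq|\beta(2\theta_1)|+|\beta(2\theta_2)|
+|\beta(\theta_1+\theta_2)|+|\beta(\theta_1-\theta_2)|\,.$$
By the Cauchy--Schwarz inequality, the mean of the right hand side over $(\theta_1,\theta_2)$
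is at most $4(N_0\sum_jb_j^4)^{1/2}$, which tends to $0$. Next,
$\sum_jb_j\mu_j=\frac12\sum_{l\leq q}{\rm Re}\,\big(e(\phi_l)\hat b(\theta_l)\big)$. Averaging
$\exp(it\sum_jb_j\mu_j)$ over the phases therefore gives
$\prod_{l\leq q}J_0(t|\hat b(\theta_l)|/2)$, where
$$J_0(z)=\int_\bbT e^{iz\cos2\pi\phi}\,d\phi=1-\frac{z^2}4+\frac{z^4}{64}-\dots$$
Put $\Lambda=|\hat b(\theta_1)|$, so that $\bbE\Lambda^2=1$. As $|J_0|\leq1$ and $|J_0'|\leq1$,
replacing $|\hat b(\theta_2)|$ by $\Lambda$ changes the expectation by at most
$5\varepsilon/2$. Since the three laws of $\xi$ lie in $O$, for $n$ large we have obtained a
pair $(v,\Lambda)$ such that
\begin{equation}\label{replica}
\Big|\bbE\big(e^{-t^2v/2}\,\Gamma_t^{\,q}\big)-e^{-t^2/2}\Big|\leq4\varepsilon\,,\qquad
\Gamma_t=J_0(t\Lambda/2)\,e^{t^2v/16},
\end{equation}
for $q=0,1,2$ and all $|t|\leq1$.

\smallskip\noindent{\it Conclusion.} Let $\varepsilon\to0$. The pairs $(v,\Lambda)$ are tight,
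since $\bbE v=\bbE\Lambda^2=1$, and the integrands in (\ref{replica}) are bounded and continuous
on $[0,\infty)^2$. A weak limit point thus satisfies (\ref{replica}) with $\varepsilon=0$. The
case $q=0$ identifies the Laplace transform of $v$ on an interval, so $v=1$. The cases $q=1$
and $q=2$ then give $\bbE\Gamma_t=\bbE\Gamma_t^2=1$, that is, $\Gamma_t=1$ almost surely. By
continuity in $t$, almost surely
$$J_0(t\Lambda/2)=e^{-t^2/16}\quad\mbox{for all }|t|\leq1\,.$$
The coefficients of $t^2$ give $\Lambda=1$. Those of $t^4$ are then $1/1024$ and $1/512$, a
contradiction.
\epreuve

\end{document}
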